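# A short proof of the Wu–Zhang product theorem for non-trivial cross-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang determined the maximum of $|\mathcal A||\mathcal B|$ over cross-intersecting families of $k$-sets and $\ell$-sets with no common point, and found the extremal pairs. We give a short, self-contained proof for the full range of parameters, including uniqueness. The main step is a shadow bound that is linear in reciprocal coordinates. In those coordinates the desired product inequality defines a convex region.

## 1. Introduction

An *$(n,k,\ell)$-pair* consists of families $\mathcal A\subseteq\binom{[n]}k$ and $\mathcal B\subseteq\binom{[n]}\ell$ such that every member of $\mathcal A$ meets every member of $\mathcal B$. A family is a *star at $z$* if all its members contain $z$. The pair is *non-trivial* if $\mathcal A\cup\mathcal B$ is not a star. Put
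$$a=\binom{n-1}{k-1},\qquad b=\binom{n-1}{\ell-1},\qquad \alpha=\binom{n-\ell-1}{k-1},\qquad \beta=\binom{n-k-1}{\ell-1}.$$
Consider the two non-trivial pairs

- **(P)** $\mathcal A=\{A: A\cap[2]\ne\emptyset\}$ and $\mathcal B=\{B:[2]\subseteq B\}$;
- **(Q)** $\mathcal A=\{A:1\in A\}\cup\{[2,k+1]\}$ and $\mathcal B=\{B:1\in B,\ B\cap[2,k+1]\ne\emptyset\}$.

Their products of sizes are
$$P=\left(a+\binom{n-2}{k-1}\right)\binom{n-2}{\ell-2},\qquad Q=(a+1)(b-\beta).$$
Let $\Gamma=\max\{P,Q\}$.

**Theorem (Wu–Zhang [15]).** *Let $k\ge1$, and let $n\ge2\ell>2k$ or $n>2\ell=2k$. Every non-trivial $(n,k,\ell)$-pair satisfies $|\mathcal A||\mathcal B|\le\Gamma$. For $\ell\ge2$, a pair attaining equality is (P) or (Q), up to a permutation of $[n]$ and, if $k=\ell$, an exchange of the two families.*

For $k=\ell=1$, one family must be empty and both sides are $0$.

**Previous work.** Without non-triviality the maximum is $ab$, by Pyber [13] and Matsumoto and Tokushige [11]. The case $k=\ell$ of the Theorem is due to Frankl and Kupavskii [3] and to Wu and Xiong (see [15, Theorem 1.4]). A different problem, in which neither family may be a star, is solved in [4, 7, 16].

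The only proof of the full Theorem that I know is the one in [15]. It treats $|\mathcal A|>a$ in six propositions and $|\mathcal B|>b$ in a separate theorem. It analyses an auxiliary polynomial by numerical estimates, with further splits at $n=\ell^2$ and $k=0.6\ell$. It also quotes the Kruskal–Katona theorem, Lovász's version of it, and two theorems of Mörs [12].

**What is new.** The contribution is the proof.

1. One concavity argument (Proposition 5) covers all pairs with $|\mathcal A|>a$ or $|\mathcal B|>b$. It rests on a fractional-linear interpolation bound (Lemma 3) and a comparison of explicit products (Lemma 4).
2. One linear inequality, (6), handles both the remaining pairs and the uniqueness of (Q).
3. No external theorem is needed. Lemmas 1, 2, 6 and 7 are known in substance, but we include their short proofs.

Passing to lexicographic families and working between consecutive binomial coefficients follows [3, 10, 15]. Stopping a compression just before a star appears is an idea of Frankl and Füredi [2]; see also [7, 10].

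## 2. An interpolation bound for shadows

A family is *lex* if it is an initial segment of the order in which $E$ precedes $F$ when $\min(E\triangle F)\in E$.

Let $U,V$ be disjoint non-empty sets of equal size with $\min U<\min V$. The *$(U,V)$-compression* of a family replaces each member $F$ with $F\cap(U\cup V)=V$ by $(F\setminus V)\cup U$, unless that set is already a member. It preserves the size of the family and moves sets earlier in the order.

The first lemma is Hilton's form of the Kruskal–Katona theorem [8, 9], proved by Daykin's method [1].

**Lemma 1.** *Every pair can be made lex by a sequence of compressions, each applied to both families and each preserving cross-intersection.*

*Proof.* If a family contains $F$ but not an earlier set $E$, the $(E\setminus F,F\setminus E)$-compression changes it. Among the compressions that change the pair $(\mathcal F,\mathcal G)$, take one with $|U|$ minimal. It suffices to show that this one preserves cross-intersection.

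Suppose it does not. Any two moved sets share $U$, so by symmetry a moved set $(F\setminus V)\cup U$, with $F\in\mathcal F$, misses an unmoved $G\in\mathcal G$. Then $V'=G\cap V=G\cap F$ is non-empty. Choose $U'\subseteq U$ of size $|V'|$ containing $\min U$. The set $(G\setminus V')\cup U'$ lies in $\mathcal G$: by minimality if $V'\ne V$, and because $G$ was not moved if $V'=V$. But this set misses $F$, a contradiction. ∎

For a lex $(N,K,L)$-pair with $N\ge K+L$ we have:

> $(*)$ If $|\mathcal F|\le\binom{N-1}{K-1}$, then $\mathcal F$ is a star at $1$. Otherwise $\mathcal F$ contains every $K$-set through $1$, and hence $\mathcal G$ is a star at $1$.

For the rest of this section, let $K,L\ge1$ and $N>K+L$. The next lemma is the usual eigenvalue bound (see [6]) for the bipartite Kneser graph. We prove it by induction.

**Lemma 2.** *The densities $\xi=|\mathcal F|/\binom NK$ and $\eta=|\mathcal G|/\binom NL$ of an $(N,K,L)$-pair satisfy*
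$$\xi\eta\le\frac{KL}{(N-K)(N-L)}(1-\xi)(1-\eta).$$

*Proof.* With $d=N-K-L$, the claim reads $1-\xi-\eta-\frac{Nd}{KL}\xi\eta\ge0$. This is an equality at $(\xi,\eta)=(K/N,L/N)$, so it holds when $\xi\le K/N$ and $\eta\le L/N$. By symmetry and Lemma 1, we may therefore assume that $\xi>K/N$ and that the pair is lex.

By $(*)$, the families $\{F\in\mathcal F:1\notin F\}$ and $\{G\setminus\{1\}:G\in\mathcal G\}$ form an $(N-1,K,L-1)$-pair. Its densities $\xi',\eta'$ satisfy $\xi=\frac KN+\frac{N-K}N\xi'$ and $\eta=\frac LN\eta'$. Substitution gives
$$1-\xi-\eta-\frac{Nd}{KL}\xi\eta=\frac{N-K}{N}\left(1-\xi'-\eta'-\frac dK\xi'\eta'\right).$$
If $L=1$, then $\xi'\eta'=0$ and the bracket is non-negative. If $L\ge2$, it is non-negative by induction on $K+L$, since $\frac dK\le\frac{(N-1)d}{K(L-1)}$. ∎

For $\mathcal F\subseteq\binom{[N]}K$, let $D_L(\mathcal F)$ be the number of $L$-subsets of $[N]$ that are disjoint from some member of $\mathcal F$. This is the size of the $L$-shadow of the family of complements. Put
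$$u_s=\binom{N-s}{K-s},\qquad v_s=\binom{N-s}{L}\qquad(0\le s\le K).$$

**Lemma 3.** *For $0\le s<K$ there is a strictly concave function $\phi_s$ on $[0,u_s]$ such that:*

1. *its graph passes through $(0,0)$, $(u_{s+1},v_{s+1})$ and $(u_s,v_s)$;*
2. *$1/\phi_s(u)$ is an affine function of $1/u$ for $u>0$;*
3. *$D_L(\mathcal F)\ge\phi_s(|\mathcal F|)$ whenever $|\mathcal F|\le u_s$.*

*Proof.* Define
$$\lambda=\frac{(K-s)L}{(N-K)(N-s-L)}\in(0,1),\qquad \phi_s(u)=\frac{v_s\,u}{\lambda u_s+(1-\lambda)u}.$$
This function is strictly concave, vanishes at $0$, and satisfies
$$\frac{v_s}{\phi_s(u)}-1=\lambda\left(\frac{u_s}u-1\right).$$
Since $\frac{u_s}{u_{s+1}}-1=\frac{N-K}{K-s}$ and $\frac{v_s}{v_{s+1}}-1=\frac L{N-s-L}$, properties 1 and 2 follow.

For property 3, let $\mathcal G$ consist of all $L$-sets meeting every member of $\mathcal F$. Exactly $v=D_L(\mathcal F)$ of the $L$-sets lie outside $\mathcal G$. Make the pair lex. Every member of $\mathcal F$ now contains $[s]$.

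The families $\{F\setminus[s]:F\in\mathcal F\}$ and $\{G\in\mathcal G:G\cap[s]=\emptyset\}$ form an $(N-s,K-s,L)$-pair with densities $\xi=|\mathcal F|/u_s$ and $\eta\ge1-v/v_s$. Lemma 2 gives $\xi\eta\le\lambda(1-\xi)(1-\eta)$. Hence
$$\frac v{v_s}\ge1-\eta\ge\frac{\xi}{\lambda+(1-\lambda)\xi}=\frac{\phi_s(|\mathcal F|)}{v_s}.\qquad∎$$

## 3. Pairs in which one family is larger than a star

In this section $2\le k,\ell\le n/2$ and $n>k+\ell$. We do **not** assume $k\le\ell$, so the results apply to either family.

Directly from the definitions,
$$\frac P{ab}=\frac{(2n-k-1)(\ell-1)}{(n-1)^2},\qquad \frac Q{ab}=\Big(1+\frac1a\Big)\Big(1-\frac\beta b\Big),\qquad \frac\beta b=\frac{n-\ell}{n-k}\cdot\frac\alpha a.\tag{1}$$
We have $P<ab$ because $2(\ell-1)<n-1$. Also $\alpha\ge k\ge2$ and $\frac{n-\ell}{n-k}>\frac12$, so $\beta/b>1/a$ and $Q<ab$. Thus
$$0<\Gamma<ab.\tag{2}$$

Take $u_s,v_s,\phi_s$ for $(N,K,L)=(n-1,k,\ell-1)$, and put
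$$p_s=(a+u_s)(b-v_s)\qquad(0\le s\le k).$$
Then $p_0=0$, $p_1=P$ and $p_k=Q$.

**Lemma 4.** *$p_s<p_{s+1}$ for $2\le s<k$.*

*Proof.* We have
$$p_{s+1}-p_s=(a+u_{s+1})\binom{n-s-2}{\ell-2}-(b-v_s)\binom{n-s-2}{k-s}.$$
It therefore suffices to show that
$$T_s:=\frac{b-v_s}{a}\cdot\frac{\binom{n-s-2}{k-s}}{\binom{n-s-2}{\ell-2}}\le1.$$
Here $b-v_s=\sum_{i=2}^{s+1}\binom{n-i}{\ell-2}$, and each ratio $\binom{n-i}{\ell-2}/\binom{n-s-2}{\ell-2}$ increases with $\ell$. So it is enough to prove $T_s\le1$ under the sole assumption $k\le\ell\le n/2$.

For $s=2$, use first $n-\ell\ge n/2$ and then $\frac{n-k}n\le\frac{n-k-1}{n-2}$:
$$\begin{aligned}
T_2&=\frac{(k-1)(n-k)(n-k-1)}{(n-1)(n-2)}\cdot\frac1{n-\ell-1}\Big(1+\frac{n-2}{n-\ell}\Big)\\
&\le\frac{(k-1)(n-k)(n-k-1)}{(n-1)(n-2)}\cdot\frac{2}{n-2}\cdot\frac{3(n-1)}n
\le\frac{6(k-1)(n-k-1)^2}{(n-2)^3}\le\frac89.
\end{aligned}$$
The last step is $t(1-t)^2\le\frac4{27}$ with $t=\frac{k-1}{n-2}\in[0,1]$.

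Now let $s\ge3$. Passing from $s$ to $s+1$ multiplies $\binom{n-s-2}{k-s}/\binom{n-s-2}{\ell-2}$ by $\frac{k-s}{n-\ell-s}\le1$. Hence
$$T_s\le\frac ba\cdot\frac{\binom{n-5}{k-3}}{\binom{n-5}{\ell-2}}=\frac{(k-1)(n-k)}{(\ell-1)(n-\ell)}\cdot\frac{(k-2)(n-k-1)}{(\ell-2)(n-\ell-1)}\cdot\frac{\ell-2}{n-\ell-2}\le1.$$
In each of the first two fractions on the right, the denominator minus the numerator is $(\ell-k)(n+1-k-\ell)\ge0$. The third is at most $1$ because $n\ge2\ell$. ∎

**Proposition 5.** *If an $(n,k,\ell)$-pair has $|\mathcal A|>a$, then $|\mathcal A||\mathcal B|\le\Gamma$. Equality forces the two sizes to be those of (P) or those of (Q).*

*Proof.* Make the pair lex, and write $|\mathcal A|=a+u$ and $|\mathcal B|=b-v$. By $(*)$, exactly $u$ members of $\mathcal A$ avoid $1$, and $\mathcal B$ is a star at $1$. Since $u_k=1$, we can choose $0\le s<k$ with $u_{s+1}\le u\le u_s$. Lemma 3, applied to these $u$ members on the ground set $[2,n]$, gives $v\ge\phi_s(u)>0$.

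Put $\delta=ab-\Gamma$. For any positive $u$ and $v$,
$$(a+u)(b-v)\le\Gamma\iff\frac1v\le\psi\Big(\frac1u\Big),\qquad\text{where }\ \psi(t)=\frac{at+1}{\delta t+b},\tag{3}$$
and the same equivalence holds with strict inequalities. By (2),
$$\psi''(t)=-\frac{2\delta\Gamma}{(\delta t+b)^3}<0\qquad(t>0).$$

Lemma 4 gives $p_s,p_{s+1}\le\Gamma$. So by (3), the affine function $t\mapsto1/\phi_s(1/t)$ is at most $\psi$ at both ends of the interval $[1/u_s,1/u_{s+1}]$. Since $\psi$ is strictly concave, the inequality is strict inside the interval. Thus
$$\frac1v\le\frac1{\phi_s(u)}\le\psi\Big(\frac1u\Big),$$
which is the required bound.

Equality forces $(u,v)=(u_j,v_j)$ for some $j$ with $p_j=\Gamma$. By Lemma 4, $j$ is $1$ or $k$. ∎

## 4. Two known consequences of concavity

The first is essentially the weighted inequality of Shi, Frankl and Qian [14].

**Lemma 6.** *Let $K,L\ge1$ and $N>K+L$. Put $M=\binom NK-\binom{N-L}K$ and $M'=\binom NL-\binom{N-K}L$. For $c>0$, every $(N,K,L)$-pair of non-empty families satisfies*
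$$c|\mathcal F|+|\mathcal G|\le\max\{c+M',\ cM+1\}.$$

*Proof.* Consider the polygonal path through the points $Z_s=\big(u_s,\binom NL-v_s\big)$ for $s=K,\dots,1$. It runs from $(1,M')$ to $Z_1=\big(\binom{N-1}{K-1},\binom{N-1}{L-1}\big)$.

If $|\mathcal F|\le\binom{N-1}{K-1}$, then Lemma 3 and concavity show that $(|\mathcal F|,|\mathcal G|)$ is coordinatewise at most some point of this path. Otherwise $|\mathcal G|\le\binom{N-1}{L-1}$, by Lemma 1 and $(*)$. The same conclusion then holds for the path from $Z_1$ to $(M,1)$ obtained by exchanging the roles of the families.

The edge $Z_{s+1}Z_s$ has slope $-\sigma_s$, where
$$\sigma_s=\binom{N-s-1}{L-1}\Big/\binom{N-s-1}{K-s},\qquad \frac{\sigma_{s+1}}{\sigma_s}=\frac{N-L-s}{K-s}>1.$$
So the slopes along the first path increase up to $-\binom{N-2}{L-1}/\binom{N-2}{K-1}$. By symmetry, the slopes along the second path increase from this same value. Together the paths form the graph of a convex function, on which $cX+Y$ is largest at an endpoint. ∎

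The second is a classical equality case of the Kruskal–Katona theorem; see [5, 12].

**Lemma 7.** *Let $k,\ell\ge2$ and $n>k+\ell$. If $\mathcal B\subseteq\binom{[n]}\ell$ has $\binom{n-2}{\ell-2}$ members and $D_k(\mathcal B)\le\binom{n-2}k$, then two points lie in all members of $\mathcal B$.*

*Proof.* Suppose not, so that $\ell\ge3$. The number of pairs $(z,B)$ with $z\notin B\in\mathcal B$ is $(n-\ell)|\mathcal B|=(n-2)\binom{n-3}{\ell-2}$, and at least $n-1$ points $z$ occur. Hence some $z$ is avoided by exactly $\theta\binom{n-3}{\ell-2}$ members, with $0<\theta<1$.

Apply Lemma 3 twice, with $s=2$.

- For the members containing $z$, use the parameters $(n,\ell,k)$. There are $(1-\theta)u_2+\theta u_3$ such members. By strict concavity, they contribute more than $\binom{n-2}k-\theta\binom{n-3}{k-1}$ sets to $D_k(\mathcal B)$, all avoiding $z$.
- For the members avoiding $z$, use the parameters $(n-1,\ell,k-1)$ on $[n]\setminus\{z\}$. There are $\theta u_2$ such members. By concavity, they contribute at least $\theta\binom{n-3}{k-1}$ sets containing $z$.

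The total exceeds $\binom{n-2}k$, a contradiction. ∎

## 5. Proof of the Theorem

Suppose first that $k=1$ and that both families are non-empty. Then $\mathcal A$ consists of $t$ singletons with $2\le t\le\ell$, and every member of $\mathcal B$ contains them all. The product is at most $t\binom{n-t}{\ell-t}$. This strictly decreases in $t$, because $\frac{t+1}t\cdot\frac{\ell-t}{n-t}<1$. The Theorem follows, with (P) and (Q) coinciding.

Now let $k\ge2$. Take a non-trivial pair of maximum product, with sizes $x=|\mathcal A|$ and $y=|\mathcal B|$. Then $xy\ge\Gamma$. We must show that the pair is (P) or (Q).

**Step 1: the possible sizes.** Put $h=a-\alpha$ and $g=b-\beta$. By (1), exchanging $k$ and $\ell$ strictly decreases both $P$ and $Q$ when $k<\ell$. For $Q$ this holds because $b>a$ and $\alpha/a>\beta/b$. In particular, for $k\le\ell$,
$$xy\ge(a+1)g\ge(b+1)h.\tag{4}$$

Proposition 5, applied to $(\mathcal B,\mathcal A)$, now excludes $y>b$ when $k<\ell$. If $k=\ell$ and $y>b$, exchange the families. By Proposition 5, three cases remain:

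- (I) the sizes are those of (P);
- (II) $x=a+1$ and $y=g$;
- (III) $x\le a$ and $y\le b$.

In case (I), $D_k(\mathcal B)\le\binom nk-x=\binom{n-2}k$. By Lemma 7, $\mathcal B$ consists of all $\ell$-sets through two points. Every member of $\mathcal A$ must contain one of these points, so the pair is (P).

From now on assume (II) or (III). Then $y\le b$, so $x>h$ by (4).

**Step 2: if one family is a star, the pair is (Q).** Suppose one family is a star at $z$. By maximality, the other contains every set of its uniformity through $z$. By non-triviality, it also has a member $E$ avoiding $z$. Since $y\le b$ and $x\le a+1$, this other family is $\mathcal A$, and $E$ is its only member avoiding $z$. By maximality, $\mathcal B$ consists of all $\ell$-sets that contain $z$ and meet $E$. This is (Q).

**Step 3: otherwise, we find a two-point cover.** Suppose that neither family is a star. We will derive a contradiction.

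Run the compressions of Lemma 1. By $(*)$, one family eventually becomes a star. Let $(\mathcal A^*,\mathcal B^*)$ be the first pair in which this happens. Rename its predecessor $(\mathcal A,\mathcal B)$, and let $(U,V)$ be the compression between them. The sizes are still $x$ and $y$.

The pair $(\mathcal A^*,\mathcal B^*)$ is either trivial or, by Step 2, a copy of (Q). Either way, some point $z$ lies in all members of $\mathcal B^*$ and in at least $\min\{x,a\}$ members of $\mathcal A^*$. Since $\mathcal B$ is not a star, $z\in U$.

Fix $w\in V$. Every set that was moved contained $w$. So all members of $\mathcal B$ meet $\{z,w\}$, and the number $x'$ of members of $\mathcal A$ meeting $\{z,w\}$ satisfies
$$x'\ge\min\{x,a\}>h.\tag{5}$$

For $i\in\{z,w\}$ put
$$\mathcal A_i=\{A\setminus\{i\}:A\in\mathcal A,\ A\cap\{z,w\}=\{i\}\},$$
and define $\mathcal B_i$ in the same way. Both $(\mathcal A_z,\mathcal B_w)$ and $(\mathcal A_w,\mathcal B_z)$ are $(n-2,k-1,\ell-1)$-pairs.

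All four families are non-empty. For $\mathcal B_z$ and $\mathcal B_w$, this holds because $\mathcal B$ is not a star. If $\mathcal A_w$ were empty, all $x'$ sets would contain $z$ and meet a fixed member of $\mathcal B$ avoiding $z$. This would give $x'\le a-\alpha=h$, contrary to (5). The same argument applies to $\mathcal A_z$.

**Step 4: counting.** For these two pairs, the numbers in Lemma 6 are
$$M=h-\binom{n-2}{k-2},\qquad M'=g-\binom{n-2}{\ell-2}.$$
Double counting intersecting pairs of sets gives $M'/M=\binom{n-2}{\ell-1}/\binom{n-2}{k-1}$. So $M'\ge M\ge1$, with $M'>M$ if $k<\ell$. In particular, $g\ge h\ge2$.

We choose $c>0$ such that
$$c+M'=cM+1\qquad\text{and}\qquad c(\alpha-1)>1.$$
Recall that $\alpha\ge k$. If $\ell=2$, then $M=M'=1$, and $c=2$ works. If $\ell\ge3$, then $M\ge2$, and $c=(M'-1)/(M-1)$ works: either $k<\ell$ and $c>1$, or $k=\ell\ge3$ and $c=1$.

Apply Lemma 6 to both pairs and add the sets containing both $z$ and $w$:
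$$cx'+y\le c\binom{n-2}{k-2}+\binom{n-2}{\ell-2}+(c+M')+(cM+1)=c(h+1)+(g+1).\tag{6}$$

In case (II), $x'\ge a=h+\alpha$ and $y=g$. Then (6) gives $c(\alpha-1)\le1$, a contradiction.

In case (III), $x'=x\ge h+1$, and $y\ge g+1$ by (4). So (6) forces $x=h+1$ and $y=g+1$. Since $h+1<2g\le\alpha g$,
$$xy=(h+1)g+(h+1)<(h+1+\alpha)g=(a+1)g,$$
contradicting (4).

Hence one family of the original pair is a star, and by Step 2 that pair is (Q). ∎

## References

1. D. E. Daykin, A simple proof of the Kruskal–Katona theorem, *J. Combin. Theory Ser. A* 17 (1974), 252–253.
2. P. Frankl and Z. Füredi, Non-trivial intersecting families, *J. Combin. Theory Ser. A* 41 (1986), 150–153.
3. P. Frankl and A. Kupavskii, A size-sensitive inequality for cross-intersecting families, *European J. Combin.* 62 (2017), 263–271.
4. P. Frankl and J. Wang, A product version of the Hilton–Milner Theorem II, arXiv:2605.09246.
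5. Z. Füredi and J. R. Griggs, Families of finite sets with minimum shadows, *Combinatorica* 6 (1986), 355–363.
6. W. H. Haemers, Interlacing eigenvalues and graphs, *Linear Algebra Appl.* 226–228 (1995), 593–616.
7. Y. Huang, A sharp product bound for non-trivial cross-intersecting families, arXiv:2606.23322.
8. G. O. H. Katona, A theorem of finite sets, in *Theory of Graphs*, Akadémiai Kiadó, 1968, 187–207.
9. J. B. Kruskal, The number of simplices in a complex, in *Mathematical Optimization Techniques*, Univ. of California Press, 1963, 251–278.
10. A. Kupavskii and D. Zakharov, Regular bipartite graphs and intersecting families, *J. Combin. Theory Ser. A* 155 (2018), 180–189.
11. M. Matsumoto and N. Tokushige, The exact bound in the Erdős–Ko–Rado theorem for cross-intersecting families, *J. Combin. Theory Ser. A* 52 (1989), 90–97.
12. M. Mörs, A generalization of a theorem of Kruskal, *Graphs Combin.* 1 (1985), 167–183.
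13. L. Pyber, A new generalization of the Erdős–Ko–Rado theorem, *J. Combin. Theory Ser. A* 43 (1986), 85–90.
14. C. Shi, P. Frankl and J. Qian, On non-empty cross-intersecting families, arXiv:2009.09396.
15. B. Wu and H. Zhang, Exact extremal non-trivial cross-intersecting families, arXiv:2411.16091.
16. B. Wu and H. Zhang, On the product of nontrivial cross-intersecting families, arXiv:2610.34944.
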